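# Self-decomposability and phase transitions over the cone of discrete measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which Lévy random measures on $\mathbb R^d$, $d\ge2$, never undergo a phase transition under repulsion: they are exactly the self-decomposable ones. The interactions considered have finite range and increase with the product of the two masses. For a self-decomposable reference measure, such as the Gamma process, the Gibbs state is unique and exponentially mixing at every temperature and intensity. No smallness, positive definiteness or moment condition is needed. For every other Lévy measure we construct a repulsive interaction with several Gibbs states. The Gamma process itself has a phase transition for a potential whose attractive part is arbitrarily small compared with its repulsive core. Finally, we prove a Lee–Yang theorem for repulsive perturbations of the Gamma process.

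*Keywords:* Gamma process, discrete Radon measures, Gibbs states, uniqueness, phase transition, self-decomposability, Lee–Yang theorem.

*2020 Mathematics Subject Classification:* Primary 82B21; Secondary 60G57, 60E07, 60K35, 82B26.

## 1 Introduction

Equilibrium states of continuous particle systems are usually obtained from a Poisson process by the Dobrushin–Lanford–Ruelle (DLR) procedure. Suppose that each particle also carries a mass, distributed according to an infinite Lévy measure $\lambda$ on $(0,\infty)$. Then the particles fill space densely, and a configuration is a discrete Radon measure $\eta=\sum_x s_x\delta_x$. The leading example is the Gamma process, with $\lambda(ds)=e^{-s}ds/s$. Hagedorn, Kondratiev, Pasurek and Röckner [17] constructed Gibbs states on the cone of such measures for the formal Hamiltonian
$$
H(\eta)=\sum_{x,y}\phi(x,y)\,s_xs_y ,\tag{1.1}
$$
where $\phi$ is bounded, has finite range and is dominated by its repulsive part. These states serve as reversible measures for diffusions on the cone [6], and the construction has been extended to vector-valued masses [8].

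The next question is how many Gibbs states there are. It was left open in [17, Section 5], with the suggestion that a Dobrushin-type argument should work when suitable parameters are small. To our knowledge, neither uniqueness without smallness nor a phase transition has been proved on the cone.

We show that under repulsion the answer depends on one classical property of $\lambda$. Consider finite-range pair interactions that are nonnegative and increase with the product $s_xs_y$. They include (1.1) with any bounded $\phi\ge0$. Our main result is the following (Theorems 4.5 and 5.3).

> *In dimension $d\ge2$, the Gibbs state is unique for all intensities and all such interactions if and only if $\lambda$ is self-decomposable, that is, $\lambda(ds)=k(s)\,ds/s$ with $k$ nonincreasing.*

In particular, Gamma, stable and inverse Gaussian processes have a unique Gibbs state however strong the repulsion is and whatever its shape.

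The reason is a scaling property. If all masses near a point are multiplied by $r\ge1$, the mass of a new particle at that point shrinks by a factor of at most $r$. Self-decomposability gives exactly this inequality, and gives it with a strict gain. Without self-decomposability the response can overshoot, and dense and dilute regions then form an alternating pattern.

For the Gamma process we prove two further results. Repulsion cannot be dropped, since some potentials satisfying the assumptions of [17] have several tempered Gibbs states (Theorem 5.4). For $\phi\ge0$ the correlation functions are given by a convergent continued fraction, the partition function has no zeros in a half-plane of complex fields, and the pressure is analytic in the cut plane of the inverse temperature (Theorem 7.2).

Section 2 recalls the reference measures and Section 3 sets up the Gibbsian formalism. Uniqueness is proved in Section 4 and the phase transitions in Section 5. Section 6 discusses the scope of the results, and Section 7 contains the Lee–Yang theorem.

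## 2 Lévy and Gamma measures

Let $\mathbb K$ be the cone of Radon measures $\eta=\sum_{x\in\tau(\eta)}s_x\delta_x$ on $\mathbb R^d$, where $\tau(\eta)$ is countable and $s_x>0$. We write $\eta_\Delta$ for the restriction of $\eta$ to $\Delta$, and $\langle f,\eta\rangle=\int f\,d\eta$. All sets and functions are Borel.

A *Lévy measure* is a nonzero measure $\lambda$ on $(0,\infty)$ with $\int(1\wedge s)\lambda(ds)<\infty$. For an intensity $\theta>0$, let $\mathcal G_\theta$ be the law of $\sum s\delta_x$, where $(x,s)$ runs over a Poisson process with intensity $\theta\,dx\,\lambda(ds)$. Let $\mathcal G_{\theta,\Delta}$ be the law of $\eta_\Delta$.

**Definition 2.1.** The Lévy measure $\lambda$ is *self-decomposable* if $\lambda(ds)=k(s)\,ds/s$ with $k$ nonincreasing.

This is equivalent to self-decomposability of the random variables $\eta(\Delta)$ in the usual sense [22, Corollary 15.11]. We take $k$ right-continuous. Note that $k(s)\to0$ as $s\to\infty$ and that $\lambda((0,1))=\infty$. Examples are the Gamma process ($k=e^{-s}$), the stable and tempered stable processes ($k=s^{-\alpha}$ and $k=s^{-\alpha}e^{-s}$, $0<\alpha<1$), and the Dickman process ($k=\mathbf 1_{(0,1)}$).

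We use two standard properties of Poisson processes [20].

* **Tilting.** Let $A\ge0$ and suppose that $\sum_xA(x,s_x)<\infty$ almost surely. Then the probability measure proportional to $e^{-\sum_xA(x,s_x)}\mathcal G_{\theta,\Delta}$ comes from the Poisson process with intensity $\theta e^{-A(x,s)}dx\,\lambda(ds)$.
* **Harris inequality.** Two bounded functions that decrease when atoms are added are positively correlated under $\mathcal G_\theta$.

## 3 Gibbsian formalism on $\mathbb K$

**Assumption $(\Phi)$.** The interaction $\Phi:\mathbb R^d\times\mathbb R^d\times(0,\infty)\to[0,\infty)$ is symmetric in its first two arguments and has the following properties.

* **(FR) Finite range.** There is $R>0$ such that $\Phi(x,y,t)=0$ for $|x-y|>R$.
* **(MR) Monotone repulsion.** The function $t\mapsto\Phi(x,y,t)$ is nondecreasing.
* **(UB) Upper bound.** There is a finite nondecreasing function $\kappa$ with $\Phi(x,y,t)\le\kappa(t)\,t$.

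Examples are $\Phi=\phi(x,y)t^p$, where $p\ge1$ and $\phi\ge0$ is bounded with finite range. The case $p=1$ is (1.1). The inverse temperature is absorbed in $\Phi$.

### 3.1 Local Gibbs specification

For bounded $\Delta$ and $\eta,\xi\in\mathbb K$, put
$$
H_\Delta(\eta|\xi)=\sum_{x,y\in\tau(\eta)\cap\Delta}\Phi(x,y,s_xs_y)+2\sum_{x\in\tau(\eta)\cap\Delta}\ \sum_{y\in\tau(\xi)\setminus\Delta}\Phi(x,y,s_xs_y).
$$
This is finite by (FR) and (UB), so $Z_\Delta(\xi)=\int e^{-H_\Delta(\eta|\xi)}\mathcal G_{\theta,\Delta}(d\eta)$ lies in $(0,1]$. Let $\pi_\Delta(\cdot|\xi)$ be the law of $\eta+\xi_{\Delta^c}$, where $\eta$ has law $Z_\Delta(\xi)^{-1}e^{-H_\Delta(\cdot|\xi)}\mathcal G_{\theta,\Delta}$. These kernels are consistent.

**Definition 3.1.** A probability measure $\mu$ on $\mathbb K$ is a *Gibbs measure* if $\int\pi_\Delta(\cdot|\xi)\,\mu(d\xi)=\mu$ for all bounded $\Delta$.

No temperedness is imposed. For completeness we include the existence proof in this generality.

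**Proposition 3.2.** *Under Assumption $(\Phi)$, a Gibbs measure exists for every $\lambda$ and $\theta$.*

*Proof.* Let $\Lambda\subset\Delta$ be bounded. By the Harris inequality,
$$
Z_\Delta(0)\ge c_\Lambda Z_{\Delta\setminus\Lambda}(0),\qquad c_\Lambda=\int e^{-H_\Lambda(\eta|\eta)}\mathcal G_\theta(d\eta)>0 .
$$
Hence, under $\pi_\Delta(\cdot|0)$, the law of $\eta_\Lambda$ has density at most $1/c_\Lambda$ with respect to $\mathcal G_{\theta,\Lambda}$. Weak-$*$ compactness in $L^\infty$ and a diagonal argument give $\Delta_n\uparrow\mathbb R^d$ along which the expectations of all bounded local functions converge. Kolmogorov's theorem turns the limiting marginals into a measure on $\mathbb K$. It satisfies the DLR equations because, by (FR), $\pi_\Lambda(B|\cdot)$ is a bounded local function for every local event $B$. ∎

## 4 Uniqueness for self-decomposable Lévy measures

**Remark 4.1.** The available uniqueness criteria do not cover the range of parameters treated here. Criteria of Dobrushin type for marked systems need a small parameter; see [5]. The bounds of Michelen and Perkins [21] for repulsive gases need a small activity, and the integrability constant on which such bounds rest is infinite for the Gamma process [17, Remark 4.1]. Göbel et al. [15], building on [19], recently proved uniqueness at all activities for unmarked gases in which $1-e^{-\phi}$ is positive definite. We make no assumption of this kind.

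The closest precedents we know are the absence of phase transitions for monomer–dimer systems [18] and for the continuous hard-core model on regular trees [13], and the cavity equations of random matching [25]. Our proof uses the Ferguson–Klass representation [10], Thompson's metric $|\log(s/s')|$ [23], and the idea of following dependencies backwards through a Poisson noise [3, 11].

Throughout this section $\lambda$ is self-decomposable and Assumption $(\Phi)$ holds. We first prove a contraction estimate for one new particle. We then approximate the Gibbs kernels by measures that can be sampled by repeated use of this step, and couple two such samplers.

### 4.1 Transport of the masses

A *cost* is a nondecreasing function $A:(0,\infty)\to[0,\infty)$. The tail
$$
T_A(s)=\int_s^\infty e^{-A(t)}k(t)\frac{dt}t
$$
is continuous and decreases strictly from $\infty$ to $0$ on the interval $\{k>0\}$. Its inverse $S_A$ maps Lebesgue measure on $(0,\infty)$ to $e^{-A}\lambda$, and $S_A\le S_0$. For $r\ge1$, call two costs *$r$-close* if $A'(t/r)\le A(t)$ and $A(t/r)\le A'(t)$ for all $t$.

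**Lemma 4.2.** *Let $w>0$, $s=S_A(w)$ and $s'=S_{A'}(w)$.*

*(a) If $A,A'$ are $r$-close, then $|\log(s/s')|\le\log r$.*

*(b) Let $M>0$ and let $K>0$ be a finite nondecreasing function. There are $C_0>0$ and $q\in(0,1)$, depending only on $\lambda,M,K$, with the following property. If $S_0(w)\le M$ and $A(t),A'(t)\le K(t)t$ for all $t$, then $|\log(s/s')|\le C_0$. If, in addition, $A,A'$ are $r$-close with $\log r\le C_0$, then $|\log(s/s')|\le q\log r$.*

*Proof.* By symmetry we may assume $s'<s$. Note that $k(s)>0$.

(a) Rescaling the integration variable in $T_{A'}(s')$ gives
$$
\int_s^\infty e^{-A(t)}k(t)\frac{dt}t=w=\int_{rs'}^\infty e^{-A'(t/r)}k(t/r)\frac{dt}t\ge\int_{rs'}^\infty e^{-A(t)}k(t/r)\frac{dt}t.\tag{4.1}
$$
Since $k(t/r)\ge k(t)$, we get $T_A(s)\ge T_A(rs')$. Hence $rs'\ge s$.

(b) We have $s\le M$. Put $K_0=MK(M)$. From $T_{A'}(s')=T_A(s)\le T_0(s)$ we obtain
$$
e^{-K_0}k(s)\log\frac s{s'}\le\int_{s'}^se^{-A'}d\lambda\le\int_s^\infty(1-e^{-A'})\,d\lambda\le K_0k(s)+\lambda((M,\infty)).
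$$
Since $k(s)\ge k(M)$, the first claim holds with $C_0=e^{K_0}\big(K_0+\lambda((M,\infty))/k(M)\big)$. Here $0/0$ is read as $0$.

Choose $t_1\ge M$ with $k(t_1)\le k(M)/2$. Put $t_*=e^{C_0}t_1$ and $\varepsilon=e^{-K(t_*)t_*}$. Then $s\le rs'\le t_*$ and $t_*/r\ge t_1$. Subtracting $T_A(rs')$ from both sides of (4.1) yields
$$
\begin{aligned}
k(s)\log\frac{rs'}s&\ge\int_{rs'}^\infty e^{-A(t)}\big(k(t/r)-k(t)\big)\frac{dt}t\ \ge\ \varepsilon\int_{rs'}^{t_*}\big(k(t/r)-k(t)\big)\frac{dt}t\\
&=\varepsilon\big[\lambda((s',rs'))-\lambda((t_*/r,t_*))\big]\ \ge\ \varepsilon k(s)\Big[\log\frac s{s'}-\frac12\log r\Big].
\end{aligned}
$$
Dividing by $k(s)$ gives the second claim with $q=(1+\varepsilon/2)/(1+\varepsilon)$. ∎

The cost of a new particle at $x$ in the environment $\zeta\in\mathbb K$ is
$$
A^\zeta_x(t)=\Phi(x,x,t^2)+2\sum_{y\in\tau(\zeta)}\Phi(x,y,ts_y).
$$
Assumption $(\Phi)$ has two immediate consequences.

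* **(C1)** Suppose that $\zeta,\zeta'$ have the same atoms within distance $R$ of $x$, with $|\log(s_y/s'_y)|\le\log r$. Then $A_x^\zeta$ and $A_x^{\zeta'}$ are $r$-close.
* **(C2)** Suppose that the mass of $\zeta$ within distance $R$ of $x$ is at most $M$. Then $A_x^\zeta(t)\le K(t)t$ with $K(t)=1+t\kappa(t^2)+2M\kappa(Mt)$.

### 4.2 Colored approximations

Fix a bounded $\Delta$, a boundary condition $\xi$ and an integer $N\ge2$. Let $\eta^1,\dots,\eta^N$ be independent with law $\mathcal G_{\theta/N,\Delta}$. We call the index of $\eta^l$ the *color* of its atoms. The sum $\eta$ has law $\mathcal G_{\theta,\Delta}$, and given $\eta$ the colors are independent and uniform.

Let $H^N$ be $H=H_\Delta(\eta|\xi)$ with the interactions between distinct atoms of the same color deleted. Let $\mu^N_\xi$ be the probability measure on $N$-tuples with density proportional to $e^{-H^N}$. It is invariant under permutations of the colors.

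**Lemma 4.3.** *(a) As $N\to\infty$, the law of $\eta^1+\dots+\eta^N$ under $\mu^N_\xi$ converges in total variation to the law of $\eta_\Delta$ under $\pi_\Delta(\cdot|\xi)$.*

*(b) Let $\zeta=\xi_{\Delta^c}+\eta^1+\dots+\eta^{N-1}$. Under $\mu_\xi^N$, the conditional law of $\eta^N$ given the other colors is the law of*
$$
\sum_{(x,w)\in\omega,\ x\in\Delta}S_{A_x^\zeta}(w)\,\delta_x,\tag{4.2}
$$
*where $\omega$ is a Poisson process on $\mathbb R^d\times(0,\infty)$ with intensity $(\theta/N)\,dx\,dw$.*

*Proof.* Under the product measure, $0\le H^N\le H$ and $\mathbb E[H-H^N\mid\eta]\le H/N$. Therefore
$$
\mathbb E|e^{-H^N}-e^{-H}|\le\mathbb E[1\wedge H/N]\to0,
$$
which proves (a). The terms of $H^N$ that involve $\eta^N$ add up to $\sum_{x\in\tau(\eta^N)}A_x^\zeta(s_x)$. So (b) follows from tilting and the definition of $S_A$. ∎

The positions in (4.2) do not depend on the environment. No particle is rejected, and only the masses respond.

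### 4.3 Weak dependence on boundary conditions

In this section $Q_i=R(i+[0,1)^d)$ for $i\in\mathbb Z^d$.

**Proposition 4.4.** *There are $C,c>0$ such that for every bounded $\Delta$ and all $\xi,\xi'\in\mathbb K$ there is a coupling $(\eta,\eta')$ of $\pi_\Delta(\cdot|\xi)$ and $\pi_\Delta(\cdot|\xi')$ with the following property. Let $Q_i\subset\Delta$ and $\rho=\operatorname{dist}(Q_i,\Delta^c)$. Then, with probability at least $1-Ce^{-c\rho}$, the measures $\eta,\eta'$ have the same atoms in $Q_i$, and*
$$
|\log(s_x/s'_x)|\le Ce^{-c\rho}\quad\text{for all of these atoms.}
$$

*Proof. Step 1: two samplers with common noise.* Fix $N$. Let $\omega_n$, $n\in\mathbb Z$, be independent copies of the process $\omega$ of Lemma 4.3. Independently of them, draw $(\eta_{1-N},\dots,\eta_0)$ from $\mu^N_\xi$. For $n\ge1$, define $\eta_n$ by (4.2) with
$$
\omega=\omega_n,\qquad\zeta=\xi_{\Delta^c}+\eta_{n-N+1}+\dots+\eta_{n-1}.
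$$
By Lemma 4.3(b) and the symmetry of the colors, any $N$ consecutive terms have law $\mu^N_\xi$. Define $(\eta'_n)$ in the same way from $\xi'$, using the same $\omega_n$.

For $n\ge1$, each point $(x,w)\in\omega_n$ with $x\in\Delta$ receives two masses $s$ and $s'$, both at most $S_0(w)$. Its *parents* are the atoms of the preceding $N-1$ steps that lie within distance $R$ of $x$.

*Step 2: good boxes.* The *box* $v=(i,j)\in\mathbb Z^{d+1}$ consists of the points of $\omega_n$ with $x\in Q_i$ and $(j-1)N<n\le jN$. Boxes are adjacent if their $\ell^\infty$-distance is $1$.

Let $W_v$ be the sum of $S_0(w)$ over the points of $v$. These variables are independent, and each has the law of $\eta(Q_0)$ under $\mathcal G_\theta$, whatever $N$ is. Call $v$ *good* if $\sum_{\|v'-v\|_\infty\le1}W_{v'}\le M$, and *bad* otherwise. The probability $p_M$ of being bad tends to $0$ as $M\to\infty$. Fix $M$ such that
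$$
2\cdot3^{d+1}\,p_M^{\,1/(2\cdot5^{d+1})}\le e^{-1}.\tag{4.3}
$$
Let $C_0,q$ be given by Lemma 4.2 for this $M$ and the function $K$ of (C2).

Call $(i,j)$ *inner* if $j\ge2$ and $Q_{i'}\subset\Delta$ whenever $\|i'-i\|_\infty\le1$. A point of an inner box does not interact with $\xi$, $\xi'$ or the initial data. Its parents are the same in both samplers, and they lie in that box or in adjacent ones.

Consider all paths $v=v_0,\dots,v_m$ of adjacent boxes such that $v_m$ is not inner. Let $D(v)$ be the least possible number of good boxes among $v_0,\dots,v_{m-1}$. Thus $D(v)=0$ if $v$ is not inner, and
$$
D(v')\ge D(v)-\mathbf 1\{v\text{ is good}\}\qquad\text{if }\|v'-v\|_\infty\le1.\tag{4.4}
$$

*Step 3: contraction.* We claim that every point of a box $v$ with $D(v)\ge1$ satisfies
$$
|\log(s/s')|\le C_0\,q^{D(v)-1}.\tag{4.5}
$$
We use induction on the step $n$ at which the point is created. There are three cases.

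* If $v$ is bad, then by (4.4) all parents satisfy the bound $C_0q^{D(v)-1}$. Now (C1) and Lemma 4.2(a) give (4.5).
* If $v$ is good and $D(v)=1$, use (C2) and the first claim of Lemma 4.2(b).
* If $v$ is good and $D(v)\ge2$, all parents satisfy the bound $C_0q^{D(v)-2}$. Now (C1), (C2) and the second claim of Lemma 4.2(b) give (4.5).

*Step 4: percolation.* Suppose that all boxes at distance less than $\ell$ from $v$ are inner. If $D(v)<\ell/2$, then some self-avoiding path of $\ell$ boxes starting at $v$ contains at least $\ell/2$ bad boxes. Among these we can select at least $\ell/(2\cdot5^{d+1})$ boxes at mutual distance at least $3$, and such boxes are bad independently. There are at most $3^{(d+1)\ell}$ paths and $2^\ell$ subsets of each. By (4.3),
$$
\mathbb P(D(v)<\ell/2)\le e^{-\ell}.
$$

For $Q_i\subset\Delta$ and large $j$, this applies to $v=(i,j)$ with any integer $1\le\ell<\rho/(R\sqrt d)$. Together with (4.5), it shows that the sums of $\eta_n$ and of $\eta'_n$ over $(j-1)N<n\le jN$ have the stated property. The constants do not depend on $N,\Delta,\xi,\xi'$.

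Finally, choose $N$ so large that the total variation errors in Lemma 4.3(a) are less than $e^{-\operatorname{diam}\Delta}$. Couple each of the two sums optimally with the corresponding Gibbs kernel. This changes only the constants. ∎

### 4.4 Uniqueness of Gibbs measures

**Theorem 4.5.** *Let $d\ge1$ and $\theta>0$, let $\lambda$ be self-decomposable, and let Assumption $(\Phi)$ hold. Then there is exactly one Gibbs measure $\mu$.*

*Moreover, let $f\ge0$ be bounded and vanish outside $m$ cubes $Q_i$, all at distance at least $\rho>0$ from the complement of a bounded set $\Delta$. Then, with $C,c$ as in Proposition 4.4,*
$$
\sup_{\xi\in\mathbb K}\Big|\int e^{-\langle f,\eta\rangle}\pi_\Delta(d\eta|\xi)-\int e^{-\langle f,\eta\rangle}\mu(d\eta)\Big|\le(m+1)Ce^{-c\rho}.\tag{4.6}
$$

*Proof.* For $a,a'>0$ we have $|e^{-a}-e^{-a'}|\le|\log(a/a')|$. Hence Proposition 4.4 gives (4.6) with $\mu$ replaced by $\pi_\Delta(\cdot|\xi')$, for every $\xi'$. Integrating over $\xi'$ with respect to any Gibbs measure $\mu$ gives (4.6) for that measure. Letting $\Delta\uparrow\mathbb R^d$, we see that all Gibbs measures have the same Laplace transform. Existence is Proposition 3.2. ∎

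In particular, $\mu$ is invariant under every Euclidean motion that preserves $\Phi$, so the system does not crystallize. By the DLR equation, the right-hand side of (4.6) also bounds the covariance of $e^{-\langle f,\eta\rangle}$ with any function of $\eta_{\Delta^c}$ bounded by $1$.

## 5 Phase transitions

In this section $d\ge2$. We use potentials that are constant on pairs of cells of a periodic partition. The model then reduces to a lattice system in which $\theta$ acts as an inverse temperature.

### 5.1 A lattice criterion

Let $J:[0,\infty)\to[0,\infty]$ be continuous, and finite and strictly convex on $(0,\infty)$, with $\min J=0$ and $J(x)\to\infty$ as $x\to\infty$. Assume that $J$ is $C^2$ near some $x_0>0$ and that
$$
x_0J''(x_0)+J'(x_0)<0.\tag{5.1}
$$
Thus $J$ is not convex as a function of $\log x$. Put $c=-J'(x_0)/x_0>0$.

For $\theta\in\mathbb N$, let $\nu_\theta$ be a probability measure on $[0,\infty)^3$, whose first two coordinates we denote by $X$ and $Y$. Assume that $X$ satisfies the large deviation principle with speed $\theta$ and rate function $J$, and that $\nu_\theta(Y>1)\le e^{-\theta^2}$. Consider the system on $\mathbb Z^d$ with single-spin law $\nu_\theta$ and Hamiltonian
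$$
\frac{\theta c}{2d}\sum_{|i-j|=1}X_iX_j+\sum_{\|i-j\|_\infty=1}Y_iY_j ,\tag{5.2}
$$
where the sums run over unordered pairs.

**Lemma 5.1.** *For large $\theta$, this system has a translation-invariant Gibbs measure $\mu$ with a nontrivial tail $\sigma$-algebra. Moreover, $\mu(\text{spin at }0\in B)\le C_\theta\,\nu_\theta(B)^{2^{-d}}$ for all open $B$.*

Conditioning $\mu$ on a nontrivial tail event and on its complement gives two different Gibbs measures [14, Theorem 7.7].

*Proof. Step 1: ground states.* Put $F(x,y)=J(x)+J(y)+cxy$ and $F_*=\min F$. The level sets of $F$ are compact. On the diagonal, $F$ is convex and is minimized at $(x_0,x_0)$. At this point its second derivative in the direction $(1,-1)$ is $2(J''(x_0)-c)$, which is negative by (5.1). So no global minimizer lies on the diagonal.

There is $\delta\in(0,1)$ with the following property:
$$
F(x,y),\,F(x,y')\le F_*+\delta\quad\Longrightarrow\quad(x-y)(x-y')>0.\tag{5.3}
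$$
Otherwise, compactness would give minimizers $(x,y)$ and $(x,y')$ with $y\le x\le y'$. Strict convexity in the second variable would then force $y=y'=x$, which is impossible.

Call an edge $ij$ *good* if $F(X_i,X_j)\le F_*+\delta$. Call a unit cube $t+\{0,1\}^d$ *good* if all its edges are good, and *bad* otherwise. By (5.3), the sign of $X_{\rm even}-X_{\rm odd}$ is the same on all edges of a good cube. Denote it by $\sigma_t$, and put $\sigma_t=0$ for a bad cube. Good cubes that share a face have the same sign.

*Step 2: bad cubes are rare.* Let $\mu_L$ be the Gibbs measure on the torus of even side $L\ge4$, with partition function $Z_L$. It is reflection positive with respect to the coordinate hyperplanes through sites, by symmetry and the Markov property. So the chessboard estimate applies ([12], [4, Section 5]). It states that reflected copies of a unit-cube event occur in $n$ given cubes with probability at most $p^{n/L^d}$, where $p$ is the probability that they occur in all cubes.

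Let $(x_*,y_*)$ minimize $F$. Restrict $X_i$ to a small neighborhood of $x_*$ on even sites and of $y_*$ on odd sites, and require $Y_i\le1$. The large deviation lower bound gives
$$
Z_L^{1/L^d}\ge e^{-\theta(F_*/2+o(1))}.
$$
Here and below $o(1)$ refers to $\theta\to\infty$ and is uniform in $L$.

Put $\bar J=J\wedge(F_*+1)$ and $\bar F(x,y)=\bar J(x)+\bar J(y)+cxy$, so that $\bar F\ge F\wedge(F_*+1)$. The Hamiltonian (5.2) is at least
$$
\frac\theta{2d}\sum_{|i-j|=1}\bar F(X_i,X_j)-\theta\sum_i\bar J(X_i).
$$
By Varadhan's lemma [7, Theorem 4.3.1], $\int e^{\theta\bar J(X)}d\nu_\theta=e^{o(1)\theta}$. If all cubes are bad, then at least $2^{1-d}L^d$ edges are not good. Consequently
$$
\mu_L(\text{all cubes are bad})^{1/L^d}\le\exp\Big\{-\theta\Big(\frac\delta{d\,2^d}-o(1)\Big)\Big\}=:z_\theta ,
$$
and $z_\theta\to0$. By the chessboard estimate, $n$ given cubes are all bad with probability at most $z_\theta^n$. Since (5.2) is nonnegative, the same estimate also gives
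$$
\mu_L(\text{spin at }0\in B)\le Z_L^{-1/L^d}\nu_\theta(B)^{2^{-d}} .
$$

*Step 3: long-range order.* The last bound shows that the measures $\mu_L$ are tight. Let $\mu$ be a weak limit. It is a Gibbs measure because the specification is continuous, and it is invariant under lattice translations and reflections. Being bad is an open condition, so both bounds of Step 2 pass to $\mu$.

By the planar Peierls argument, for large $\theta$ any two cubes in a coordinate plane are joined by a chain of good cubes with probability at least $3/4$. Hence $\mu(\sigma_0\sigma_t)\ge1/2$ for all $t$ in that plane. On the other hand, $\mu(\sigma_t)=0$, because reflection in a midplane of the cube exchanges even and odd sites. So $\mu$ does not have short-range correlations, and its tail $\sigma$-algebra is nontrivial [14, Proposition 7.9]. ∎

In the applications, the spin at $i$ is a function of the configuration in the cell $\Delta_i=i+[0,1)^d$. Its law $\nu_\theta$ is induced by the *cell measure*, that is, by $\mathcal G_{\theta,\Delta_i}$ weighted with the energy inside the cell and normalized. The energy between cells is (5.2).

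A lattice Gibbs measure then lifts to $\mathbb K$. Given the spins, sample the cells independently from the cell measure conditioned on the spin. The resulting measure satisfies the DLR equations for finite unions of cells, and hence for all bounded sets. Different lattice measures have different lifts.

### 5.2 Characterization of self-decomposability

For $p\in\mathbb N$ and $a>0$, put
$$
g_p(a)=\int as^pe^{-as^p}\lambda(ds).
$$

**Proposition 5.2.** *Suppose that $g_p$ is not nondecreasing. Then for all large $\theta\in\mathbb N$ there is a bounded $\mathbb Z^d$-periodic potential $\phi\ge0$ of finite range such that $\Phi=\phi(x,y)t^p$ has more than one Gibbs measure.*

*Proof.* Let $\psi(a)=\int(1-e^{-as^p})\lambda(ds)$, so that $g_p(a)=a\psi'(a)$. Choose $a_0>0$ with $g_p'(a_0)<0$.

Under $\mathcal G_\theta$, the variable
$$
X_i=\theta^{-1}\sum_{x\in\tau(\eta)\cap\Delta_i}s_x^p
$$
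is the mean of $\theta$ independent variables with Laplace transform $e^{-\psi}$. Cramér's theorem on $\mathbb R$ needs no moment assumption [7, Theorem 2.2.3]. It gives the convex, lower semicontinuous rate function $I(x)=\sup_a(\psi(a)-ax)$. This function is finite on $(0,\infty)$, because the support of the summands contains $0$ and is unbounded.

Near $x_0=\psi'(a_0)$ the function $I$ is smooth, with $I'(x_0)=-a_0$ and $I''(x_0)=1/|\psi''(a_0)|$. Therefore
$$
x_0I''(x_0)+I'(x_0)=g_p'(a_0)/|\psi''(a_0)|<0 .
$$
For small $b>0$, the function $J(x)=I(x)+bx^2-\min_y(I(y)+by^2)$ thus satisfies the hypotheses of Section 5.1.

Let $\phi=b/\theta$ on $\Delta_i\times\Delta_i$, let $\phi=c/(4d\theta)$ on $\Delta_i\times\Delta_j$ for $|i-j|=1$, and let $\phi=0$ elsewhere. The energy inside a cell is $\theta bX_i^2$. Weighting by $e^{-\theta bX_i^2}$ makes the laws of $X_i$ exponentially tight and changes their rate function to $J$. The energy between cells is (5.2) with $Y=0$. Apply Lemma 5.1 to the spins $(X_i,0,0)$. ∎

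**Theorem 5.3.** *Let $d\ge2$ and let $\lambda$ be a Lévy measure. The following are equivalent.*

1. *$\lambda$ is self-decomposable.*
2. *For every $\theta>0$ and every interaction satisfying Assumption $(\Phi)$, there is exactly one Gibbs measure.*
3. *The same holds for all interactions $\phi(x,y)t^p$, where $p\in\mathbb N$ and $\phi\ge0$ is bounded, periodic and of finite range.*

*Proof.* Theorem 4.5 shows that 1 implies 2, and 2 clearly implies 3.

Assume 3. By Proposition 5.2, every $g_p$ is nondecreasing. So $k_p(r)=p\,g_p(r^{-p})$ is nonincreasing in $r>0$. Let $E$ be a standard exponential variable, and let $f\ge0$ be continuous with compact support in $[r_0,\infty)$, where $r_0>0$. A change of variables gives
$$
\int f(r)k_p(r)\frac{dr}r=\int\mathbb E f(sE^{-1/p})\,\lambda(ds).
$$
The integrand on the right converges to $f(s)$ as $p\to\infty$, and it is at most $\|f\|_\infty(1\wedge s/r_0)$. Hence $k_p(r)\,dr/r$ converges vaguely to $\lambda$ on $(0,\infty)$.

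In the variable $\log s$, the measure $\lambda$ is therefore a distributional limit of nonincreasing functions. Its derivative is nonpositive, so it is itself given by a nonincreasing function. This is statement 1. ∎

### 5.3 The Gamma process with weak attraction

We now let $\lambda$ be the Gamma Lévy measure and allow $\phi$ in (1.1) to change sign. The repulsion condition of [17] requires $\inf_{|x-y|\le\delta}\phi(x,y)$ to exceed $\|\phi^-\|_\infty$ by a factor depending only on $d$ and $R/\delta$. A Gibbs measure is called *tempered* there if $\sum_i\eta(\Delta_i)^2e^{-\alpha|i|}<\infty$ almost surely for all $\alpha>0$.

**Theorem 5.4.** *Let $d\ge2$, $\delta=1/6$ and $R=2\sqrt d$. For every $\varepsilon>0$ there are $\theta>0$ and a bounded symmetric periodic potential $\phi$ of range $R$ such that*
$$
0<\|\phi^-\|_\infty\le\varepsilon\inf_{|x-y|\le\delta}\phi(x,y)
$$
*and the Gamma process has more than one tempered Gibbs perturbation by (1.1).*

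*Proof.* Place two cubes $U_i,V_i$ of side $1/5$ periodically in the cells $\Delta_i$, at distance at least $1/5$ from each other and from $\Delta_i^c$. Let $B_i=\Delta_i\setminus(U_i\cup V_i)$ and $v=5^{-d}$. For $b>1$ and $D\ge b$, define the symmetric potential $\phi$ by
$$
\theta\phi=\begin{cases}
b&\text{on }U_i\times U_i,\ V_i\times V_i,\ B_i\times(U_i\cup V_i),\\
b&\text{on }B_i\times B_j,\ \|i-j\|_\infty=1,\\
D&\text{on }B_i\times B_i,\\
-b^{3/4}&\text{on }U_i\times V_i,\\
c/(4d)&\text{on }U_i\times U_j,\ |i-j|=1,
\end{cases}
$$
and $\phi=0$ elsewhere. The constants $c$ and $D$ are chosen below. The required inequality holds once $b\ge\varepsilon^{-4}$. Take as spins
$$
X_i=\eta(U_i)/\theta,\qquad Y_i=\sqrt{2b/\theta}\;\eta(B_i),\qquad X'_i=\eta(V_i)/\theta .
$$
The energy between cells is then (5.2).

First ignore $B_i$. Under the cell measure, $(X,X')$ has density proportional to $(xr)^{-1}e^{-\theta G(x,r)}$, where
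$$
G(x,r)=x+r-v\log(xr)+b(x^2+r^2)-2b^{3/4}xr
$$
is strictly convex. So $X$ satisfies the large deviation principle with the strictly convex rate function $J(x)=\min_rG(x,r)-\min G$. The minimizer $r(x)$ is smooth on $[0,\infty)$, and
$$
xJ'(x)=x-v+2bx^2-2b^{3/4}x\,r(x),\qquad r(0)=\frac{\sqrt{1+8bv}-1}{4b}.
$$
For large $b$ we have $2b^{3/4}r(0)>1$. Then $(xJ')'<0$ near $0$, which is (5.1). Fix such $b$ and $x_0$, and the corresponding $c$.

Now restore $B_i$. For fixed $\theta$, let $D\to\infty$. Under the cell measure, $Y$ tends to $0$ in probability. By bounded convergence, the law of $(X,X')$ tends in total variation to the law just considered. Choose $D=D_\theta$ so that both this distance and $\nu_\theta(Y>1)$ are at most $e^{-\theta^2}$. The large deviation principle is unaffected, so Lemma 5.1 applies.

The cell measure has Gaussian tails. By the last assertion of the lemma, the masses $\eta(\Delta_i)$ have uniformly bounded second moments under the lift of $\mu$. This lift is therefore tempered, and so are its conditionings on tail events. ∎

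## 6 Some remarks and generalizations

1. **A sharp threshold in the chemical potential.** Let $\lambda(ds)=e^{-hs-s^2}ds/s$. This is the Gamma measure with a chemical potential $1-h$ and a self-energy. For $h\ge0$, Theorem 4.5 applies. For $h<0$ we have $g_1(a)=1+|h|/a+O(a^{-2})$ as $a\to\infty$, so $g_1$ is not nondecreasing. Proposition 5.2 then gives a phase transition for a repulsive Hamiltonian of the original form (1.1). At the threshold $h=0$, the measure without self-energy is $ds/s$, which corresponds to the infinite-dimensional Lebesgue measure of [24].

2. **Finite Lévy measures.** If $\lambda$ is finite, then $g_1>0$ and $g_1(a)\to0$ as $a\to\infty$. So Proposition 5.2 again applies with $p=1$. The absence of phase transitions under all repulsive potentials thus requires a dense set of particles.

3. **Other location spaces.** The proof of Theorem 4.5 uses only a partition of space into cells of uniformly bounded measure, each interacting with a bounded number of others. It therefore also applies, for instance, to hyperbolic space.

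4. **What is not proved.** The potentials of Section 5 are periodic. This is allowed in [17], but we do not obtain translation-invariant examples. If only $p=1$ is allowed, self-decomposability is sufficient for uniqueness and monotonicity of $g_1$ is necessary, and we have not determined the exact class. Theorem 4.5 does not cover interactions of infinite range or with an attractive part.

## 7 More properties of the Gamma case

In this section $\lambda$ is the Gamma Lévy measure, and $H$ is given by (1.1) with $\phi\ge0$ bounded and of range $R$. We obtain an analogue of the Heilmann–Lieb theorem [18]. The recursion below corresponds to Godsil's path tree for matchings [16], and its convergence proof follows the pattern of [2]. In the matching recursion a visited vertex is deleted. Here it is reinforced, as in the updating rule for Dirichlet and Gamma priors [9].

### 7.1 A continued fraction for the correlation functions

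For a finite measure $\vartheta$ on a bounded set $\Delta$, possibly with atoms, let $\Gamma_\vartheta$ be the Gamma random measure with Laplace transform $\exp\{-\int\log(1+f)\,d\vartheta\}$. Then $\Gamma_{\vartheta+\delta_x}$ is the law of $\eta+E\delta_x$, where $\eta\sim\Gamma_\vartheta$ and $E$ is an independent standard exponential variable. Differentiating the Laplace transform gives the Mecke-type identity (cf. [17, Section 6])
$$
\iint F(x,\eta)\,\eta(dx)\,\Gamma_\vartheta(d\eta)=\iint F(x,\eta)\,\Gamma_{\vartheta+\delta_x}(d\eta)\,\vartheta(dx).\tag{7.1}
$$
For bounded $h:\Delta\to\mathbb C$ with $h_*:=\inf\operatorname{Re}h>0$, put
$$
Z(\vartheta,h)=\int e^{-\langle h-1,\eta\rangle-H(\eta)}\,\Gamma_\vartheta(d\eta).
$$
For a word $\mathbf x=x_1\dots x_n$ with letters in $\Delta$, let $\vartheta_{\mathbf x}=\theta\,dx|_\Delta+\sum_j\delta_{x_j}$. In particular, $Z(\vartheta_\emptyset,h)$ is the partition function in $\Delta$ with external field $h$.

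For real $h$, define
$$
u(x_1\dots x_n)=\frac{Z(\vartheta_{x_1\dots x_n},h)}{Z(\vartheta_{x_1\dots x_{n-1}},h)} .
$$
By (7.1), the $n$-th moment measure of the corresponding local Gibbs state is $\prod_{j=1}^nu(x_1\dots x_j)\,\vartheta_{x_1\dots x_{j-1}}(dx_j)$.

**Lemma 7.1.** *For real $h$ and every word $\mathbf x$ of length $n\ge1$,*
$$
u(\mathbf x)=\Big(h(x_n)+2\int\phi(x_n,y)\,u(\mathbf xy)\,\vartheta_{\mathbf x}(dy)\Big)^{-1}.\tag{7.2}
$$
*Let $u_N$ vanish on words of length $N+1$ and satisfy (7.2) on shorter words. Then $u_N(x)\to u(x)$ as $N\to\infty$, uniformly in $x\in\Delta$, at a rate that depends on $h$ only through $h_*$ and does not depend on $\Delta$.*

*Proof.* Write $w(\eta)=e^{-\langle h-1,\eta\rangle-H(\eta)}$. Then
$$
-\frac d{ds}\big[e^{-s}w(\eta+s\delta_x)\big]=\Big(h(x)+2\int\phi(x,y)(\eta+s\delta_x)(dy)\Big)e^{-s}w(\eta+s\delta_x).
$$
Integrate over $s>0$ and $\eta\sim\Gamma_\vartheta$, and apply (7.1). This gives
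$$
Z(\vartheta,h)=h(x)Z(\vartheta+\delta_x,h)+2\int\phi(x,y)\,Z(\vartheta+\delta_x+\delta_y,h)\,(\vartheta+\delta_x)(dy),
$$
which is (7.2). In particular, $0\le u,u_N\le1/h_*$.

Put $a_n=2\theta\sup_x\int\phi(x,y)\,dy+2n\|\phi\|_\infty$ and $e=|u-u_N|/(u+u_N)\le1$. For a word of length $n\le N$, the quantity $e(\mathbf x)$ is unchanged if $u(\mathbf x)$ and $u_N(\mathbf x)$ are replaced by their reciprocals. So (7.2) gives
$$
e(\mathbf x)\le\frac{I}{2h_*+I}\,\sup_ye(\mathbf xy),\qquad I=2\int\phi(x_n,y)(u+u_N)(\mathbf xy)\,\vartheta_{\mathbf x}(dy)\le\frac{2a_n}{h_*}.
$$
Hence $e(x)\le\prod_{n=1}^Na_n/(h_*^2+a_n)$. This tends to zero because $a_n$ grows at most linearly. ∎

### 7.2 A Lee–Yang theorem

**Theorem 7.2.** *Let $\theta>0$, and let $\phi\ge0$ be bounded with finite range.*

*(a) For every bounded $\Delta$ and every bounded $h$ with $\inf\operatorname{Re}h>0$, we have $Z(\vartheta_\emptyset,h)\ne0$.*

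*(b) If $\phi$ is translation invariant, there is a probability measure $\sigma$ on $[0,\infty)$ with finite mean such that, along cubes and for all $\beta>0$,*
$$
P(\beta):=\lim_{\Delta\uparrow\mathbb R^d}\frac1{|\Delta|}\log\int e^{-\beta H}d\mathcal G_{\theta,\Delta}=-\frac\theta2\int\log(1+\beta t)\,\sigma(dt).
$$
*In particular, $P$ extends analytically to $\mathbb C\setminus(-\infty,0]$.*

*Proof.* (a) The truncations $u_N$ also make sense for complex $h$. Induction from the longest words shows that
$$
\operatorname{Re}u_N\ge0,\qquad|u_N|\le1/\inf\operatorname{Re}h.\tag{7.3}
$$
Write $h=h_1+ih_2$ and $h_z=h_1+zh_2$. On a sufficiently narrow strip $|\operatorname{Re}z|<\varepsilon$ we have $\operatorname{Re}h_z\ge h_*/2$. There the truncations $u_N(x)$ for the field $h_z$ are holomorphic in $z$ and uniformly bounded. For real $z$ they converge, by Lemma 7.1.

By Vitali's theorem they converge on the whole strip to a holomorphic function $u^z(x)$ that obeys (7.3). The identity $Z(\vartheta_x,h_z)=u^z(x)Z(\vartheta_\emptyset,h_z)$ extends from real $z$ to the strip. With (7.1) it gives
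$$
\frac d{dz}Z(\vartheta_\emptyset,h_z)=-Z(\vartheta_\emptyset,h_z)\,\theta\int_\Delta h_2(x)u^z(x)\,dx .
$$
The solution of this linear equation is positive at $z=0$, so it vanishes nowhere. Take $z=i$.

(b) Let $h$ be a constant $z$ with $\operatorname{Re}z>0$, and put
$$
f_\Delta(z)=-\frac1{\theta|\Delta|}\,\frac d{dz}\log Z(\vartheta_\emptyset,z)=\frac1{|\Delta|}\int_\Delta u(x)\,dx .
$$
By the proof of (a), $f_\Delta$ is holomorphic, $\operatorname{Re}f_\Delta\ge0$ and $|f_\Delta|\le1/\operatorname{Re}z$. For real $z$, equation (7.2) gives
$$
0\le1/z-f_\Delta(z)\le a_1/z^3.\tag{7.4}
$$
If $\operatorname{dist}(x,\Delta^c)>NR$, then $u_N(x)$ depends on neither $x$ nor $\Delta$. By Lemma 7.1, $f_\Delta(z)$ therefore converges along cubes for real $z$. By Vitali's theorem it converges on the half-plane to a holomorphic function $f$ with $\operatorname{Re}f\ge0$. By (7.4), $zf(z)\to1$ as $z\to+\infty$.

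Nevanlinna's theorem [1, Chapter 3] represents every such function as $\int(z-iy)^{-1}m(dy)$ with a probability measure $m$ on $\mathbb R$. Let $\sigma$ be the image of $m$ under $y\mapsto y^2$. Taking real parts gives
$$
f(z)=\int\frac z{z^2+t}\,\sigma(dt)\qquad(z>0).
$$
By (7.4), the mean of $\sigma$ is at most $a_1$.

Finally, the rescaling $\eta\mapsto\eta/z$ shows that $Z(\vartheta_\emptyset,z)=z^{-\theta|\Delta|}\int e^{-H/z^2}d\mathcal G_{\theta,\Delta}$ for $z>0$. Hence
$$
\frac1{|\Delta|}\log\int e^{-H/z^2}d\mathcal G_{\theta,\Delta}=-\theta\int_z^\infty\Big(\frac1y-f_\Delta(y)\Big)dy .
$$
By (7.4) we may pass to the limit. Inserting the representation of $f$ and setting $\beta=z^{-2}$ gives the formula for $P$. ∎
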